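\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bCP}{\mathbb{CP}}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Up}{\Upsilon}
\newcommand{\Om}{\Omega}

\numberwithin{equation}{section}

\begin{document}

\title[Approximation of algebraic functions via geometric series]
{On the approximation of algebraic functions \\ via geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea, B\o gvad and Shapiro proved that the ratios $q_n/q_{n-1}$ of the
rational functions generated by the equation of an algebraic function converge
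to its dominant branch $y_{dom}$, locally uniformly off the equimodular
discriminant and a finite set. We give a short proof. The quotient
$q_n/y_{dom}^n$ is the $n$th partial sum of a polynomial times a product of
geometric series, so the theorem follows from the Weierstrass $M$-test and
B\'ezout's identity. The proof uses no matrices and no complex integration, and
it gives the sharp rate of convergence. As an application we recover the bound
on spurious poles and describe the convergence at the poles of the data.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Linear recurrences have served to compute the largest root of a polynomial
since the time of D.~Bernoulli \cite{Be}. When the polynomial depends on a
complex parameter, the same procedure yields rational approximants to an
algebraic function. Borcea, B\o gvad and Shapiro \cite{BBS} showed that these
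approximants satisfy analogs of the Pad\'e Conjecture and of Nuttall's
Conjecture. Our aim is to derive their main theorem from a single identity
between power series.

Let $f(z)$ be an algebraic function with irreducible defining polynomial
$P(y,z)=\sum_{i=0}^kP_i(z)y^i$, where $P_k\not\equiv0$. Put $a_i=P_{k-i}/P_k$
and
$$\chi(y,z)=y^k+a_1(z)y^{k-1}+\ldots+a_k(z).$$
Fix rational functions $IN=\{q_0,\ldots,q_{k-1}\}$, not all identically zero,
and define $q_n$ and $r_n$ by
\begin{equation}\label{eq:rec}
q_n+a_1q_{n-1}+\ldots+a_kq_{n-k}=0\quad(n\ge k),\qquad
r_n=\frac{q_n}{q_{n-1}}.
\end{equation}
If $k=1$ then $q_n=fq_{n-1}$ and there is nothing to prove, so we assume that
$k\ge2$. Three subsets of $\bCP^1$ enter the statement.

\begin{definition}\label{df:xi}
A point $z\in\bCP^1$ where all the $a_i$ are finite is {\em dominant} if
$\chi(\cdot,z)$ has a simple root $y_{dom}(z)$ that is strictly larger in
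modulus than its other roots. The points where all the $a_i$ are finite and
this fails form the {\em equimodular discriminant} $\Xi$.
\end{definition}

\begin{definition}\label{df:up}
The {\em pole locus} $\Up\subset\bCP^1$ is the finite set of poles of
$a_1,\ldots,a_k$ and $q_0,\ldots,q_{k-1}$. We write
$\Om=\bCP^1\setminus(\Xi\cup\Up)$.
\end{definition}

\begin{definition}\label{df:si}
The {\em set of slow growth} $\Si$ consists of those $z\in\Om$ for which
$q_n(z)/y_{dom}(z)^n\to0$ as $n\to\infty$.
\end{definition}

In the finite plane these are the sets $\Xi_f$, $\Up_{f,IN}$ and $\Si_{f,IN}$
of \cite{BBS}. Indeed, the $P_i$ have no common zero, and
$\lim q_n/y_{dom}^n$ is the coefficient of $y_{dom}^n$ in the expansion of
$q_n$ in powers of the roots. The following is the main theorem of \cite{BBS}
together with its quantitative form (Theorems 2 and 3 there). The explicit rate
is an addition.

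\begin{theorem}\label{th:main}
The set $\Si$ is finite, and $r_n\to y_{dom}$ uniformly and exponentially fast
on compact subsets of $\bCP^1\setminus(\Xi\cup\Up\cup\Si)$. More precisely, let
$K$ be such a subset and choose $\theta\in(0,1)$ so that on $K$ the nondominant
roots of $\chi$ have modulus at most $\theta|y_{dom}|$. Then there exist $M$
and $n_0$ such that
\begin{equation}\label{eq:rate}
|r_n(z)-y_{dom}(z)|\le M\,n^{k-2}\theta^n\quad\text{for }z\in K,\ n\ge n_0.
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{BBS} is made on $\bCP^1$, while the argument there is
carried out in $\bC$. Here $\infty$ is treated like any other point. In
particular, it belongs to the finite exceptional set when it is a pole of the
data, and Example~\ref{ex:inf} shows that \eqref{eq:rate} may then fail near it.
\end{remark}

Our second result shows what remains true at such poles. Its first part is the
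analog of Nuttall's Conjecture \cite[Theorem 5]{BBS}. It plays no role in the
proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:poles}
The function $y_{dom}$ is meromorphic in $W=\bCP^1\setminus\overline\Xi$, and
the following holds:
\begin{enumerate}
\item[(i)] There is a number $L$ such that, for every compact $K\subset W$ and
all sufficiently large $n$, the function $r_n$ has at most $L$ poles in $K$,
counted with multiplicity.
\item[(ii)] If the values of the meromorphic functions $r_n/y_{dom}$ at a point
$z_0\in W$ tend to $1$, then $r_n/y_{dom}\to1$ uniformly and exponentially fast
in a neighborhood of $z_0$.
\end{enumerate}
\end{theorem}

Let us indicate what is borrowed from earlier work. For fixed $z$ the
convergence in Theorem~\ref{th:main} is Bernoulli's rule, a special case of
K\"onig's theorem \cite{Ko}. Cancelling the dominant pole of a generating
function, so that its coefficients turn into partial sums, is the classical way
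of proving that theorem, see \cite[Ch.~3]{Ho}. The coefficients of a product of
geometric series are the complete symmetric polynomials, which have also been
used to analyze root-finding methods \cite{JK}. The finiteness of $\Si$ is
obtained as in \cite[Lemma 6]{BBS}, with B\'ezout's identity in place of the
resultant, and Hurwitz's theorem is used as in \cite[Lemma 7]{BBS}. Limits of
zeros of recursively defined polynomials were studied earlier in
\cite{BKW,So}, and recursions with varying coefficients later in \cite{BFS}.
What we add is the observation that the classical partial sums have a termwise
majorant independent of $z$. This settles the uniformity, which takes up most
of the proof in \cite{BBS}.

The proofs occupy \S\ref{s2} and rely on no result from the works just cited.
In \S\ref{s3} we set them beside the other approaches.

\section{Proofs and further consequences}\label{s2}

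Theorem~\ref{th:main} rests on two lemmas, for which we use the following
notation.

\begin{notation}
For $z\in\Om$ write $\la=y_{dom}(z)$, which is nonzero, and list the other
roots of $\chi(\cdot,z)$ with multiplicity and in any order as
$\la\mu_2,\ldots,\la\mu_k$. Since the unordered roots of a monic polynomial
depend continuously on its coefficients, $\Om$ is open and the functions $\la$
and $\max_j|\mu_j|<1$ are continuous on it. Set $g_n=q_n/\la^n$ for $n\ge0$
and $g_{-1}=0$. Finally, define
\begin{equation}\label{eq:N}
Q(t)=1+a_1t+\ldots+a_kt^k,\qquad N(t)=Q(t)\sum_{n\ge0}q_nt^n.
\end{equation}
By \eqref{eq:rec}, $N(t)=\sum_{i=0}^{k-1}N_it^i$ is a polynomial. Its
coefficients $N_i$ are rational functions of $z$ without poles in $\Om$.
\end{notation}

\begin{lemma}\label{l:sum}
Let $K\subset\Om$ be compact and let $\theta\in(0,1)$ satisfy
$\max_j|\mu_j|\le\theta$ on $K$. Then, uniformly on $K$,
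\begin{equation}\label{eq:g}
g_n-g_{n-1}=O(n^{k-2}\theta^n)\quad\text{and}\quad
g_n\to g:=\frac{N(1/\la)}{(1-\mu_2)\cdots(1-\mu_k)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in K$ and replace $t$ by $t/\la$ in \eqref{eq:N}. Since
$Q(t/\la)=(1-t)\prod_{j}(1-\mu_jt)$, we obtain the identity of formal power
series
\begin{equation}\label{eq:key}
\sum_{n\ge0}(g_n-g_{n-1})t^n
=N(t/\la)\prod_{j=2}^k\big(1+\mu_jt+\mu_j^2t^2+\ldots\big).
\end{equation}
Choose $C$ so that $|N_i\la^{-i}|\le C\theta^i$ on $K$ for $0\le i<k$. The
coefficient of $t^n$ on the right is the sum of the products
$N_i\la^{-i}\mu_2^{m_2}\cdots\mu_k^{m_k}$ with $i+m_2+\ldots+m_k=n$. There are
at most $k(n+1)^{k-2}$ of them, and each has modulus at most $C\theta^n$. This
proves the estimate. Now put $t=1$. By the $M$-test the series on the left
converges uniformly on $K$, and its partial sums are the $g_n$. The right-hand
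side is a product of absolutely convergent series and has the value $g$.
\end{proof}

\begin{lemma}\label{l:fin}
The function $N(1/\la)$ has finitely many zeros in $\Om$.
\end{lemma}

\begin{proof}
By Gauss's lemma $\chi$ is irreducible over $\bC(z)$. Hence $a_k\not\equiv0$
and the reversed polynomial $Q$ is irreducible of degree $k$. The polynomial
$N$ has smaller degree and is nonzero, being a product of two nonzero power
series. Thus $UN+VQ=1$ for some $U,V\in\bC(z)[t]$. As $Q(1/\la)=0$, we get
$U(1/\la)N(1/\la)=1$ at every $z\in\Om$ other than the finitely many poles of
the coefficients of $U$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{l:sum}, $\Si$ is the zero set of $N(1/\la)$ in $\Om$, so it is
finite by Lemma~\ref{l:fin}. On a compact set $K\subset\Om\setminus\Si$ the
continuous functions $g_n$ converge uniformly to a function without zeros.
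Therefore $|g_{n-1}|\ge c>0$ on $K$ for all large $n$, and \eqref{eq:g} gives
\[
r_n-\la=\la\,\frac{g_n-g_{n-1}}{g_{n-1}}=O(n^{k-2}\theta^n)
\quad\text{uniformly on }K.\qedhere
\]
\end{proof}

The proof of the main theorem is now complete, and we turn to its consequences.
The first one is \cite[Corollary 2]{BBS}.

\begin{corollary}\label{c:std}
If $IN=\{0,\ldots,0,1\}$ then $\Si=\emptyset$.
\end{corollary}

\begin{proof}
In this case $N(t)=t^{k-1}$.
\end{proof}

\begin{example}\label{ex:sharp}
The factor $n^{k-2}$ in \eqref{eq:rate} cannot be improved. Take
$P=(y-2)(y-1)^{k-1}-z$ and $IN=\{0,\ldots,0,1\}$. At $z=0$ we have $\la=2$,
$\mu_2=\ldots=\mu_k=1/2$ and $g=1$. Identity \eqref{eq:key} gives
$g_n-g_{n-1}=\binom{n-1}{k-2}2^{-n}$ for $n\ge k-1$, so that
$r_n(0)-2\sim2\binom{n-1}{k-2}2^{-n}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:poles}]
The set $E=\Si\cup(W\cap\Up)$ is finite, and $W\setminus E=\Om\setminus\Si$.
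Being a continuous simple root, $\la$ is holomorphic in $\Om$. The bound
$|\la|\le1+\max_i|a_i|$ shows that it is meromorphic in $W$.

Fix $z_0\in E$, a local coordinate $w$ vanishing at $z_0$, and a closed disk
$D\subset W$ centered at $z_0$ that contains no other point of $E$. The $g_n$
are meromorphic on $D$ with no pole except possibly $z_0$. They satisfy
\eqref{eq:rec} with $a_i$ replaced by $a_i/\la^i$. These new coefficients are
those of $(1-t)\prod_j(1-\mu_jt)$, so they are bounded and hence holomorphic at
$z_0$. Consequently there is an integer $s$ such that $h_n=w^sg_n$ is
holomorphic on $D$ for all large $n$. For any such $s$, Lemma~\ref{l:sum} on
$\partial D$ and the maximum principle give $h_n-h_{n-1}=O(\rho^n)$ on $D$ for
some $\rho<1$. Thus
\begin{equation}\label{eq:h}
h_n=h+O(\rho^n)\text{ on }D,\qquad h=w^sg\ne0\text{ on }D\setminus\{z_0\},
\qquad r_n=\la\,\frac{h_n}{h_{n-1}}.
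\end{equation}

To prove (i) we apply Hurwitz's theorem. For large $n$ the number of zeros of
$h_{n-1}$ in $D$ equals the order of vanishing of $h$ at $z_0$. Adding the
order of the pole of $\la$ at $z_0$, if any, we get a bound for the number of
poles of $r_n$ in $D$. Let $L$ be the sum of these bounds over $z_0\in E$. By
Theorem~\ref{th:main}, $r_n$ eventually has no poles in the part of $K$ lying
outside the disks.

If $z_0\notin E$ then (ii) is contained in Theorem~\ref{th:main}. If $z_0\in E$
then by hypothesis $g_n/g_{n-1}$ is finite and nonzero at $z_0$ for large $n$.
So the $g_n$ eventually have the same order at $z_0$, and we may choose $s$
with $h_n(z_0)\ne0$ for all large $n$. Since $h_n(z_0)/h_{n-1}(z_0)\to1$, the
numbers $h_n(z_0)$ are not $O(\rho^n)$, whence $h(z_0)\ne0$. Now $h$ has no
zeros in $D$, and \eqref{eq:h} yields $r_n/\la=1+O(\rho^n)$ on $D$.
\end{proof}

\begin{remark}
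For $z_0\in\Si$ one can take $s=0$ in the proof of (i). The number of poles of
$r_n$ near $z_0$ is then eventually at most the multiplicity of $z_0$ as a zero
of $N(1/\la)$. This is the bound found in \cite{BBS}.
\end{remark}

\begin{example}\label{ex:inf}
Let $P=(y-z)(y-2z)-1$ and $IN=\{0,1\}$. As $z\to\infty$ the roots are
asymptotic to $z$ and $2z$, so $\infty\in W\cap\Up$. For $n\ge1$ the polynomial
$q_n$ has leading term $(2^n-1)z^{n-1}$. Hence for every $n\ge2$
$$r_n(z)-y_{dom}(z)\sim\frac{z}{2^{n-1}-1}\quad\text{as }z\to\infty,$$
and no bound of the form \eqref{eq:rate} holds near $\infty$. On the other
hand, the values of $r_n/y_{dom}$ at $\infty$ tend to $1$. By
Theorem~\ref{th:poles}~(ii) the relative error, and with it the spherical
distance from $r_n$ to $y_{dom}$, tends to zero uniformly and exponentially
fast near $\infty$.
\end{example}

\section{Comparison of proofs and concluding remarks}\label{s3}

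\subsection{Geometric series versus earlier approaches}

We know of three other routes to the uniform convergence in
Theorem~\ref{th:main}.

\begin{enumerate}
\item[(1)] In \cite{BBS} the companion matrix of $\chi$ is diagonalized
analytically and its dominant left and right eigenvectors are computed. The
diagonalization breaks down where two nondominant roots collide, so these
points are first removed and then restored by Cauchy's formula.
Lemma~\ref{l:sum} replaces Lemmas 1--5 of that paper. No difference
$\mu_i-\mu_j$ occurs in \eqref{eq:key}, so collisions need no attention, and
the $\mu_j$ need not even be labeled continuously.
\item[(2)] Borcea, Friedland and Shapiro \cite{BFS} obtain uniform convergence
from a parametric Poincar\'e--Perron theorem. They use an earlier theorem of
Friedland on matrix products and contraction estimates in the Fubini--Study
metric. Their result allows varying coefficients, but it assumes that the last
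coefficient does not vanish and does not assert the finiteness of $\Si$.
\item[(3)] One can also apply the standard analysis of a meromorphic generating
function with a parameter \cite[\S IX.6]{FS} to $N/Q$. Near each $z$ one
chooses a circle separating the dominant pole from the others, moves the Cauchy
integral onto it, computes the residue and bounds the remaining integral. The
local estimates are then patched together. Identity \eqref{eq:key} replaces
these steps by counting monomials, on all of $K$ at once. It also gives the
sharp order $n^{k-2}\theta^n$, whereas a fixed circle gives
$(\theta+\epsilon)^n$.
\end{enumerate}

\subsection{Scope of the method}

Lemma~\ref{l:sum} uses only the continuity of the coefficients and of the
initial data, so it holds over an arbitrary compact parameter space.
Rationality and irreducibility enter the proof of Theorem~\ref{th:main} only
through Lemma~\ref{l:fin}. On $\Xi$ one of the geometric series in
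\eqref{eq:key} diverges at $t=1$, and the method gives no information there.
Accordingly, we have not treated the separate results of \cite{BBS} on the
asymptotic ratio distribution and on the $3$-conjecture, which concern the
behavior along $\Xi$.

\end{document}
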